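\documentclass[reqno]{amsart}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xvec}{\mathbf{x}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\macP}{\mathrm{P}}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\ttheta}{\tilde{\theta}}
\newcommand{\NAF}{\mathrm{NAF}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\twinv}{twinv}

\title{Permuted-basement Macdonald polynomials, one box at a time}
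\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson expanded the symmetric Macdonald polynomial $\macP_\lambda$ in the
permuted-basement Macdonald polynomials with any fixed basement.
We give a short proof of this formula, starting from the definition by non-attacking fillings.

The main step is to allow basements with fewer than $n$ letters.
The action of the Demazure--Lusztig operators on the basement then follows by induction on the number of boxes.
The only fact about Macdonald polynomials that we quote is the characterization of $\macP_\lambda$
as an eigenfunction of Macdonald's operator.
Alexandersson's partial symmetry theorem is obtained on the way.
\end{abstract}

\maketitle

\section{Introduction}

We consider the \emph{permuted-basement Macdonald polynomials} $\E^\sigma_\alpha$ of Ferreira \cite{Fer11}.
They are sums over non-attacking fillings, as in the formula of Haglund, Haiman and Loehr \cite{HHL08},
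but with an arbitrary permutation $\sigma$ in the basement.
Alexandersson \cite[Theorem~29]{Ale16} found the expansion of $\macP_\lambda$ in the $\E^\sigma_\gamma$ for each fixed $\sigma$.
His proof imports two substantial results.
One is a symmetry theorem for fillings which comes from the theory of LLT polynomials \cite[Prop.~4.2.5]{HHL08}.
The other is the case $\sigma=\id$ of the expansion \cite[Prop.~5.3.1]{HHL08},
which, as a statement about fillings, depends on the main theorem of \cite{HHL08}.

We use neither of these. The proof has three steps:

\begin{itemize}
\item Deleting the lowest basement box of a filling gives a recursion, see Lemma~\ref{lem:remove}.
An induction with two cases then shows how the Demazure--Lusztig operators act on the basement,
see Proposition~\ref{prop:basement}.

\item Moving one basement label through all its values shows that $\E^{\id}_\alpha$ is an eigenfunction of the Cherednik operators.
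This gives the action on the shape in Proposition~\ref{prop:shape},
and the partial symmetry in Theorem~\ref{thm:partial}.

\item For $\sigma=\id$, the terms of the expansion combine in pairs to symmetric expressions,
and the eigenvalue identifies the sum as $\macP_\lambda$.
The first step carries this over to all $\sigma$, see Theorem~\ref{thm:main}.
\end{itemize}

The closest earlier work is that of Guo and Ram \cite{GR21}.
They define $\E^\sigma_\alpha$ by operators, and reach the fillings through a box-by-box recursion,
which they derive by compressing products of intertwiners in the double affine Hecke algebra.
Lemma~\ref{lem:remove} is a form of their recursion, but we use it in the opposite direction, where no compression is needed:
it can be read off from the fillings, and the operators are then checked against it.
Borodin and Wheeler \cite{BW19} obtain the action on the basement from the Yang--Baxter equation for a vertex model,
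whose weights must then be matched with those of fillings.
Corteel, Mandelshtam and Williams \cite{CMW18} treat monotone shapes by an induction on multiline queues,
removing a whole row of the queue at each step.

The simplification lies mainly in the induction of the first step, which we have not seen elsewhere.
The other two steps adapt known arguments, which are credited where they occur.
They are arranged so that we need no braid relations, no commutativity of the Cherednik operators
and no prior construction of non-symmetric Macdonald polynomials.

\section{Preliminaries -- Fillings with short basements}

Fix $n\geq 1$ and variables $\xvec=(x_1,\dotsc,x_n)$. All coefficients lie in $\mathbb{Q}(q,t)$.
We write $[n]=\{1,\dotsc,n\}$, and $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one.

Let $0\leq m\leq n$, and let $\alpha=(\alpha_1,\dotsc,\alpha_m)$ be a list of non-negative integers with sum $|\alpha|$.
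The \emph{diagram} of $\alpha$ consists of the boxes $(r,c)$ with $1\leq r\leq m$ and $0\leq c\leq\alpha_r$,
where the row index $r$ increases downwards.
Column $0$ is the basement, and $u\in\alpha$ means that $u$ is a box outside the basement.
For $u=(r,c)\in\alpha$, put $d(u)=(r,c-1)$.

Two different boxes \emph{attack} each other if they share a column, or have the form $(r,c)$ and $(r',c+1)$ with $r<r'$.
For any box, $\leg(r,c)=\alpha_r-c$.
The \emph{arm} of $u=(r,c)\in\alpha$ is the set of boxes of the diagram of the form
\[
(r',c) \text{ with } r'>r,\ \alpha_{r'}\leq\alpha_r,
\qquad\text{or}\qquad
(r',c-1) \text{ with } r'<r,\ \alpha_{r'}<\alpha_r,
\]
and $\arm u$ is its size.

As in \cite{GR21}, it helps to place the boxes on a line. The \emph{position} of $(r,c)$ is $p(r,c)=mc-r$.
A box is determined by its position, and the definitions above say the following:
\begin{itemize}
\item two different boxes attack each other if and only if their positions differ by less than $m$;
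\item $p(d(u))=p(u)-m$;
\item $v$ is in the arm of $u$ if and only if $p(d(u))<p(v)<p(u)$ and $\leg v\leq\leg u$.
\end{itemize}

\begin{definition}
Let $\sigma=\sigma_1\dotsm\sigma_m$ be a word of distinct letters from $[n]$.
A \emph{non-attacking filling} of shape $\alpha$ and basement $\sigma$ is a map $F$ from the diagram to $[n]$,
such that $F(r,0)=\sigma_r$ for all $r$, and boxes that attack each other have different entries.
The set of these is $\NAF_\sigma(\alpha)$.
\end{definition}

The entries range over all of $[n]$, also when $m<n$. For such a filling, let
\[
\xvec^F=\prod_{u\in\alpha}x_{F(u)},
\qquad
\maj F=\sum_{u\in\alpha}(1+\leg u)\,\chi\bigl(F(d(u))<F(u)\bigr).
\]
Suppose $v$ is in the arm of $u$, and let $a$, $b$, $e$ be the entries of $d(u)$, $u$, $v$, respectively.
These boxes form a \emph{coinversion triple} if $b<e<a$, $e<a<b$ or $a<b<e$,
and $\coinv F$ counts such triples.
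Since $v$ attacks both $u$ and $d(u)$, we have $e\neq a,b$. Hence the three boxes contribute
\begin{equation}\label{eq:triple}
\chi(a<b)+\chi(e>b)-\chi(e>a)
\end{equation}
to $\coinv F$.

\section{Permuted-basement Macdonald polynomials}

\begin{definition}
For $\alpha$ and $\sigma$ as above, let
\begin{equation}\label{eq:defE}
\E^\sigma_\alpha=\sum_{F\in\NAF_\sigma(\alpha)}\xvec^F q^{\maj F}t^{\coinv F}
\prod_{\substack{u\in\alpha\\ F(d(u))\neq F(u)}}\frac{1-t}{1-q^{1+\leg u}t^{1+\arm u}}.
\end{equation}
We also use the rescaled polynomial $\G^\sigma_\alpha=t^{\twinv(\alpha,\sigma)}\E^\sigma_\alpha$, where
\begin{equation}\label{eq:twinv}
\twinv(\alpha,\sigma)=\#\{(r,r') : r<r',\ \alpha_r<\alpha_{r'},\ \sigma_r>\sigma_{r'}\}.
\end{equation}
\end{definition}

For $m=n$, the word $\sigma$ is a permutation in one-line notation, and $\E^\sigma_\alpha$ is the polynomial of \cite{Fer11,Ale16}.

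\begin{remark}\label{rem:misprints}
We have corrected two misprints in the 2016 version of \cite{Ale16}.
The product in \eqref{eq:defE} is printed there with $=$ in place of $\neq$,
and the statistic \eqref{eq:twinv}, called $\twinv_\pi$ there, is printed with the last inequality reversed.
The examples and the proofs in that paper use the forms given here. See also Example~\ref{ex:two}.
\end{remark}

\subsection{Removing a box}

The operation on shapes in the next lemma goes back to Knop and Sahi \cite{KS97,Kno97}.
Compare also \cite[Prop.~4.3]{GR21}.

\begin{lemma}[Removing a box]\label{lem:remove}
Let $m\geq1$ and write $\sigma=\tau a$, where $a$ is the last letter.
If $\alpha_m=0$, then $\G^{\sigma}_\alpha=\G^\tau_{(\alpha_1,\dotsc,\alpha_{m-1})}$.

If $\alpha_m>0$, let $\beta=(\alpha_m-1,\alpha_1,\dotsc,\alpha_{m-1})$ and
\[
R=\{r<m:\alpha_r<\alpha_m\},\qquad z=q^{\alpha_m}t^{|R|},\qquad \kappa=\frac{1-t}{1-tz}.
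\]
For each $b\in[n]$ not in $\tau$, put $H^\tau_b=t^{|R|-\#\{r\,:\,\tau_r<b\}}\,x_b\,\G^{b\tau}_\beta$. Then
\begin{equation}\label{eq:recursion}
\G^{\tau a}_\alpha=\sum_{b\notin\tau}w(a,b)\,H^\tau_b,
\qquad\text{where}\quad
w(a,b)=
\begin{cases}
\kappa & \text{if } b<a,\\
1 & \text{if } b=a,\\
\kappa z & \text{if } b>a.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The box $(m,0)$ lies in no arm and attacks only basement boxes.
If $\alpha_m=0$, then row $m$ also belongs to no pair in \eqref{eq:twinv}, and the first statement follows.

Let $\alpha_m>0$. The entry $b$ of $u=(m,1)$ is not in $\tau$.
Delete $(m,0)$, and move the rest of row $m$ to the top and one step to the left, so that $u$ becomes a basement box.
For example, with $n=4$ and the basement in bold,
\[
\ytableausetup{centertableaux,boxsize=1.2em}
\begin{ytableau}
\mathbf{3} & 3 & 1\\
\mathbf{1}\\
\mathbf{4} & 2 & 2 & 4
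\end{ytableau}
\qquad\longmapsto\qquad
\begin{ytableau}
\mathbf{2} & 2 & 4\\
\mathbf{3} & 3 & 1\\
\mathbf{1}
\end{ytableau}\;.
\]
Every remaining box keeps its leg, and its position drops by one.
Hence attacks, left neighbours and arms are preserved.
We get a bijection from the fillings with $F(u)=b$ onto $\NAF_{b\tau}(\beta)$,
under which the weight in \eqref{eq:defE} loses only the contribution of $u$.

The arm of $u$ consists of the boxes $(r,0)$ with $r\in R$, and $1+\leg u=\alpha_m$.
Put $N(e)=\#\{r\in R:\tau_r>e\}$. By \eqref{eq:triple}, the contribution of $u$ is
\[
w(a,b)\,t^{N(b)-N(a)}\,x_b.
\]
The pairs in \eqref{eq:twinv} which avoid the moved row are unchanged, so
\[
\twinv(\alpha,\tau a)-\twinv(\beta,b\tau)=N(a)-\#\{r<m: r\notin R,\ \tau_r<b\}.
\]
Adding $N(b)-N(a)$ to this gives $|R|-\#\{r:\tau_r<b\}$, which proves \eqref{eq:recursion}.
\end{proof}

\subsection{Triangularity and cyclic shift}

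In this subsection, $m=n$. Let $\|\alpha\|=\sum_{u\in\alpha}p(u)$,
and let $s_j\alpha$ be $\alpha$ with parts $j$ and $j+1$ interchanged. Then
\begin{equation}\label{eq:norm}
\|s_j\alpha\|-\|\alpha\|=\alpha_{j+1}-\alpha_j.
\end{equation}

\begin{lemma}[Triangularity]\label{lem:triangular}
The monomial $x_{\sigma_1}^{\alpha_1}\dotsm x_{\sigma_n}^{\alpha_n}$ has coefficient $1$ in $\E^\sigma_\alpha$,
and every other monomial $x_{\sigma_1}^{\gamma_1}\dotsm x_{\sigma_n}^{\gamma_n}$ that occurs has $\|\gamma\|<\|\alpha\|$.
In particular, the $\E^{\id}_\alpha$ with $|\alpha|=l$ form a basis for the homogeneous polynomials of degree $l$.
\end{lemma}

\begin{proof}
Consider a filling where each $\sigma_r$ occurs $\gamma_r$ times outside the basement.
Equal entries are at least $n$ positions apart, and $\sigma_r$ first occurs at position $-r$.
Its $c$th occurrence outside the basement therefore has position at least $nc-r=p(r,c)$.
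Summing over $r$ and $c$ gives $\|\alpha\|\geq\|\gamma\|$, with equality only if every row is constant.
That filling is non-attacking and has weight $x_{\sigma_1}^{\alpha_1}\dotsm x_{\sigma_n}^{\alpha_n}$.
\end{proof}

Let $(\Phi f)(\xvec)=f(qx_n,x_1,\dotsc,x_{n-1})$.
The next lemma is the version for fillings of the cyclic relations in \cite{CMW18,BW19}.

\begin{lemma}[Cyclic shift]\label{lem:cyclic}
Let $a^-=a-1$ for $a>1$ and $1^-=n$, and apply this to words and fillings entry by entry.
If $\sigma_k=1$, then $\Phi\E^\sigma_\alpha=q^{\alpha_k}\E^{\sigma^-}_\alpha$.
\end{lemma}

\begin{proof}
The map $F\mapsto F^-$ is a bijection from $\NAF_\sigma(\alpha)$ to $\NAF_{\sigma^-}(\alpha)$.
It preserves equality and cyclic order of entries, hence also $\coinv$ and the product in \eqref{eq:defE}.
We have
\[
\chi(a^-<b^-)-\chi(a<b)=\chi(b=1)-\chi(a=1),
\qquad 1+\leg u=\leg d(u).
\]
Thus each $v\in\alpha$ with $F(v)=1$ contributes $(1+\leg v)-\leg v=1$ to $\maj F^--\maj F$,
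and the box $(k,0)$ contributes $-\alpha_k$.
If there are $l$ such boxes $v$, then $\maj F+l=\maj F^-+\alpha_k$ and $\Phi\xvec^F=q^l\xvec^{F^-}$.
\end{proof}

\section{Demazure--Lusztig operators}

For $1\leq i<n$, let $s_i$ act on polynomials by interchanging $x_i$ and $x_{i+1}$. The operators of \cite{Ale16} can be written as
\[
\tpi_i f=f+\frac{x_{i+1}-tx_i}{x_i-x_{i+1}}\,(f-s_if),
\qquad
\ttheta_i=\tpi_i-(1-t).
\]
Thus $\tpi_if=f$ if and only if $s_if=f$, and both operators commute with multiplication by $s_i$-invariant functions.
From the values $\tpi_i1=1$, $\ttheta_i1=t$, $\tpi_ix_{i+1}=tx_i$ and $\ttheta_ix_i=x_{i+1}$, we get
\begin{equation}\label{eq:relations}
\tpi_i\ttheta_if=\ttheta_i\tpi_if=tf,
\qquad
\tpi_i(x_{i+1}\tpi_if)=tx_if.
\end{equation}
Indeed, it is enough to check $f=1$ and $f=x_{i+1}$, since these span all polynomials over the $s_i$-invariant ones.

\subsection{The action on the basement}

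For a word $\sigma$, let $s_i\sigma$ be the word where $i$ is replaced by $i+1$ and vice versa.
(This is written $\sigma s_i$ in \cite{Ale16}.)
We say that $\sigma$ is \emph{$i$-ascending} if $i+1$ is either absent from $\sigma$, or has an $i$ somewhere before it.

The case $m=n$ of the following proposition is \cite[Prop.~15]{Ale16}.
It was first stated in \cite{Fer11}, where it is attributed to Haglund.
Letting the number of prescribed entries vary is similar in spirit to the use of partial Dyck paths by Carlsson and Mellit \cite{CM18}.

\begin{proposition}[Action on the basement]\label{prop:basement}
Let $0\leq m\leq n$. If $\sigma$ is $i$-ascending, then
\[
\tpi_i\G^\sigma_\alpha=\G^{s_i\sigma}_\alpha.
\]
\end{proposition}

\begin{proof}
We use induction on the number of boxes, $m+|\alpha|$. For $m=0$ both sides are $1$.
Otherwise write $\sigma=\tau a$, and note that $\tau$ is $i$-ascending.
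If $\alpha_m=0$, we are done by Lemma~\ref{lem:remove} and induction.
So let $\alpha_m>0$, and apply $\tpi_i$ to the terms of \eqref{eq:recursion}.

If $b\neq i,i+1$, then $b\tau$ is $i$-ascending and $\tpi_i$ commutes with $x_b$. By induction,
\begin{equation}\label{eq:Hb}
\tpi_iH^\tau_b=H^{s_i\tau}_b.
\end{equation}
If $b=i+1$, then $s_i(b\tau)$ starts with $i$ and is $i$-ascending, so $\G^{b\tau}_\beta=\tpi_i\G^{s_i(b\tau)}_\beta$ by induction.
Now \eqref{eq:relations} gives $\tpi_i(x_{i+1}\G^{b\tau}_\beta)=tx_i\G^{s_i(b\tau)}_\beta$.
The number of letters less than $i+1$ in $\tau$ exceeds the number of letters less than $i$ in $s_i\tau$ by $\chi(i\in\tau)$.
Therefore
\begin{equation}\label{eq:Hi}
\tpi_iH^\tau_{i+1}=t^{\chi(i\notin\tau)}H^{s_i\tau}_i.
\end{equation}

\medskip\noindent
\textbf{Case $i\in\tau$:}
By \eqref{eq:Hb} and \eqref{eq:Hi}, we have $\tpi_iH^\tau_b=H^{s_i\tau}_{s_ib}$ for every $b\notin\tau$.
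Since $s_i$ is increasing on $[n]\setminus\{i\}$, we also have $w(a,b)=w(s_ia,s_ib)$.
Hence $\tpi_i$ takes the sum \eqref{eq:recursion} for $\sigma$ to the one for $s_i\sigma$, term by term.

\medskip\noindent
\textbf{Case $i\notin\tau$:}
Now $i+1$ is absent from $\sigma$, so $s_i\tau=\tau$ and we drop the superscript.
By \eqref{eq:Hb}, the $H_b$ with $b\neq i,i+1$ are fixed by $\tpi_i$, and for these $b$ we have $w(a,b)=w(s_ia,b)$.
Two terms remain. Applying $\ttheta_i$ to \eqref{eq:Hi} gives $\ttheta_iH_i=H_{i+1}$, so
\[
\tpi_iH_{i+1}=tH_i,\qquad \tpi_iH_i=(1-t)H_i+H_{i+1}.
\]
If $a\neq i$, then $s_i\sigma=\sigma$ and $w(a,i)=w(a,i+1)$, and $\tpi_i$ fixes $H_i+H_{i+1}$ as required.
If $a=i$, then $1-t+\kappa tz=\kappa$ gives
\[
\tpi_i(H_i+\kappa zH_{i+1})=\kappa H_i+H_{i+1},
\]
and these are the two remaining terms of \eqref{eq:recursion} for the last letter $i+1$.
\end{proof}

From now on, $m=n$.

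\begin{corollary}\label{cor:basement}
Let $\sigma\in S_n$, with $\sigma_r=i$ and $\sigma_k=i+1$. Then
\begin{equation}\label{eq:basementE}
\tpi_i\E^\sigma_\alpha=t^{\chi(\alpha_r<\alpha_k)}\E^{s_i\sigma}_\alpha \ \text{ if } r<k,
\qquad
\ttheta_i\E^\sigma_\alpha=t^{\chi(\alpha_r\leq\alpha_k)}\E^{s_i\sigma}_\alpha \ \text{ if } r>k.
\end{equation}
Moreover, for every reduced word $\sigma=s_{i_1}\dotsm s_{i_\ell}$,
\begin{equation}\label{eq:word}
\tpi_{i_1}\dotsm\tpi_{i_\ell}\E^{\id}_\alpha=t^{\twinv(\alpha,\sigma)}\E^\sigma_\alpha.
\end{equation}
\end{corollary}

\begin{proof}
If $r<k$, then $\twinv(\alpha,s_i\sigma)=\twinv(\alpha,\sigma)+\chi(\alpha_r<\alpha_k)$, which gives the first identity.
For the second, apply $\ttheta_i$ to the first identity for $s_i\sigma$.
A permutation is $i$-ascending exactly when left multiplication by $s_i$ increases its length,
so \eqref{eq:word} is Proposition~\ref{prop:basement} used $\ell$ times.
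\end{proof}

\subsection{Eigenvalues}

For $k\in[n]$, define the Cherednik operator \cite{Che95}
\[
Y_k=\ttheta_k\dotsm\ttheta_{n-1}\,\Phi\,\tpi_1\dotsm\tpi_{k-1},
\]
and let
\begin{equation}\label{eq:y}
y_k(\alpha)=q^{\alpha_k}\,t^{\#\{r<k\,:\,\alpha_r<\alpha_k\}+\#\{r>k\,:\,\alpha_r\leq\alpha_k\}}.
\end{equation}
The method of finding eigenvalues from exchange relations and a cyclic relation is the one used in \cite{CGW15,CMW18,BW19}.

\begin{lemma}\label{lem:eigen}
If $\sigma_k=k$ and $\sigma_r<k$ for all $r<k$, then $Y_k\E^\sigma_\alpha=y_k(\alpha)\E^\sigma_\alpha$.
\end{lemma}

\begin{proof}
We follow the label of row $k$, using \eqref{eq:basementE} and Lemma~\ref{lem:cyclic}.
The operators $\tpi_{k-1},\dotsc,\tpi_1$ lower it to $1$.
On the way, each row $r<k$ has its label raised by one and contributes $t^{\chi(\alpha_r<\alpha_k)}$.
Next, $\Phi$ contributes $q^{\alpha_k}$, gives row $k$ the label $n$, and lowers all other labels by one.
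Finally, $\ttheta_{n-1},\dotsc,\ttheta_k$ lower the label of row $k$ to $k$,
while each row $r>k$ has its label raised by one and contributes $t^{\chi(\alpha_r\leq\alpha_k)}$.
The basement is now $\sigma$ again.
\end{proof}

\subsection{The action on the shape}

The next proposition is the intertwining relation of Cherednik, Knop and Sahi \cite{Che95,Kno97,Sah96},
and we prove it in the usual way, by comparing eigenvalues.
Bijective proofs of identities of this kind are given in \cite{DM26}.

\begin{proposition}[Action on the shape]\label{prop:shape}
Let $\rho=y_{j+1}(\alpha)/y_j(\alpha)$.
If $\alpha_j=\alpha_{j+1}$, then $\tpi_j\E^{\id}_\alpha=\E^{\id}_\alpha$. If $\alpha_j<\alpha_{j+1}$, then
\begin{equation}\label{eq:shape}
\Bigl(\tpi_j+\frac{(1-t)\rho}{1-\rho}\Bigr)\E^{\id}_\alpha=t\,\E^{\id}_{s_j\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
In both cases $\rho\neq1$, and we let $f$ be the left hand side of \eqref{eq:shape}.
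By \eqref{eq:basementE}, $f$ is a linear combination of $\E^{s_j}_\alpha$ and $\E^{\id}_\alpha$,
so Lemma~\ref{lem:eigen} gives $Y_kf=y_k(\alpha)f$ for $k\neq j,j+1$.
By definition $Y_j\tpi_j=\ttheta_jY_{j+1}$, and hence
\[
Y_jf=y_{j+1}(\alpha)\Bigl(\ttheta_j+\frac{1-t}{1-\rho}\Bigr)\E^{\id}_\alpha=y_{j+1}(\alpha)f.
\]
Expand $f$ in the basis of joint eigenfunctions $\E^{\id}_\gamma$ with $|\gamma|=|\alpha|$.
Any $\gamma$ that occurs has $y_j(\gamma)=y_{j+1}(\alpha)$, and $y_k(\gamma)=y_k(\alpha)$ for $k\neq j,j+1$.
The powers of $q$, together with $|\gamma|=|\alpha|$, force $\gamma=s_j\alpha$.

\medskip\noindent
\textbf{Case $\alpha_j=\alpha_{j+1}$:}
Here $\rho=t^{-1}$, so $f=(\tpi_j-1)\E^{\id}_\alpha$.
The only candidate $\gamma=\alpha$ has $y_j(\gamma)\neq y_{j+1}(\alpha)$, and thus $f=0$.

\medskip\noindent
\textbf{Case $\alpha_j<\alpha_{j+1}$:}
By Lemma~\ref{lem:triangular} and \eqref{eq:norm}, the coefficient of $\xvec^{s_j\alpha}$ is
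$t$ in $\tpi_j\E^{\id}_\alpha=t\E^{s_j}_\alpha$, it is $0$ in $\E^{\id}_\alpha$, and it is $1$ in $\E^{\id}_{s_j\alpha}$.
Thus $f=t\E^{\id}_{s_j\alpha}$.
\end{proof}

\section{Partial symmetries}

The second statement below is \cite[Theorem~22]{Ale16}.
The first is its extension by Dantas e Moura and Mandelshtam \cite{DM25}, who use a probabilistic bijection.
Neither is needed in the next section.

\begin{theorem}[Partial symmetry]\label{thm:partial}
Let $\alpha_j=\alpha_{j+1}$, and let $\sigma'$ be $\sigma$ with the letters in places $j$ and $j+1$ interchanged.
Then $\E^{\sigma'}_\alpha=\E^\sigma_\alpha$.
If these letters are $i$ and $i+1$, then $\E^\sigma_\alpha$ is symmetric in $x_i$ and $x_{i+1}$.
\end{theorem}

\begin{proof}
We may assume $\sigma_j<\sigma_{j+1}$.
A reduced word for $\sigma$, followed by $s_j$, is then a reduced word for $\sigma'$.
Since $\tpi_j\E^{\id}_\alpha=\E^{\id}_\alpha$ and $\twinv(\alpha,\sigma')=\twinv(\alpha,\sigma)$,
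the first statement follows from \eqref{eq:word}.
If the letters are $i$ and $i+1$, then $\sigma'=s_i\sigma$, and \eqref{eq:basementE} gives $\tpi_i\E^\sigma_\alpha=\E^\sigma_\alpha$.
\end{proof}

\section{The expansion of symmetric Macdonald polynomials}

Macdonald's operator on symmetric polynomials is
\[
Df=\sum_{i=1}^nA_i\,f(x_1,\dotsc,qx_i,\dotsc,x_n),
\qquad
A_i=\prod_{k\neq i}\frac{tx_i-x_k}{x_i-x_k}.
\]
Let $\lambda=(\lambda_1\geq\dotsb\geq\lambda_n\geq0)$.
We use the standard characterization \cite[Ch.~VI, \S4]{Mac95}:
$\macP_\lambda(\xvec;q,t)$ is the unique symmetric polynomial in which $\xvec^\lambda$ has coefficient $1$ and which satisfies
\begin{equation}\label{eq:defP}
D\macP_\lambda=\Bigl(\sum_{i=1}^nq^{\lambda_i}t^{n-i}\Bigr)\macP_\lambda.
\end{equation}
The following identity is well known from Cherednik's theory. We include a direct proof.

\begin{lemma}\label{lem:D}
If $f$ is a symmetric polynomial, then $Df=(Y_1+\dotsb+Y_n)f$.
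\end{lemma}

\begin{proof}
Writing $f$ in terms of power sums, we see that $f(x_1,\dotsc,qx_i,\dotsc,x_n)=\sum_lf_l\,x_i^l$,
where the $f_l$ are symmetric and do not depend on $i$.
The $\tpi_i$ fix $f$, we have $\Phi f=\sum_lf_l\,x_n^l$, and the $\ttheta_i$ commute with the $f_l$.
So it suffices to show that $\sum_k\ttheta_k\dotsm\ttheta_{n-1}x_n^l=\sum_iA_ix_i^l$ for all $l\geq0$.
In terms of the generating functions $g_i=(t-1)/(1-\xi x_i)$, this reads
\begin{equation}\label{eq:gf}
\sum_{k=1}^n\ttheta_k\dotsm\ttheta_{n-1}\,g_n=\sum_{i=1}^nA_ig_i.
\end{equation}
Since $(1-\xi x_k)(1-\xi x_{k+1})$ is $s_k$-invariant and $\ttheta_k(1-\xi x_k)=t-\xi x_{k+1}$,
we have $\ttheta_kg_{k+1}=g_k(1+g_{k+1})$.
The left hand side of \eqref{eq:gf} is therefore the telescoping sum
\[
\sum_{k=1}^ng_k(1+g_{k+1})\dotsm(1+g_n)=\prod_{k=1}^n(1+g_k)-1=\prod_{k=1}^n\frac{t-\xi x_k}{1-\xi x_k}-1.
\]
This vanishes at $\xi=\infty$, and its partial fraction expansion in $\xi$ is the right hand side of \eqref{eq:gf}.
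\end{proof}

For a shape $\alpha$, let
\[
h_\alpha=\prod_{u\in\alpha}\bigl(1-q^{1+\leg u}t^{\arm u}\bigr).
\]

\begin{lemma}\label{lem:hooks}
If $\alpha_j<\alpha_{j+1}$ and $\rho=y_{j+1}(\alpha)/y_j(\alpha)$, then $h_{s_j\alpha}/h_\alpha=(1-\rho/t)/(1-\rho)$.
\end{lemma}

\begin{proof}
Interchange rows $j$ and $j+1$, carrying their boxes along.
No leg changes, and the only changes in arms concern boxes of the shorter row lying in arms of boxes of the longer row.
For the box in column $c$ of the longer row, the relevant box of the shorter row is in column $c-1$ before the interchange,
and in column $c$ after it, provided that these boxes exist.
Hence $\arm u$ drops by one for $u=(j+1,\alpha_j+1)$, and all other arms keep their size.
In the diagram of $\alpha$, we have $1+\leg u=\alpha_{j+1}-\alpha_j$ and
\[
\arm u=\#\{r\leq j:\alpha_j\leq\alpha_r<\alpha_{j+1}\}+\#\{r>j+1:\alpha_j<\alpha_r\leq\alpha_{j+1}\}.
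\]
By \eqref{eq:y}, this means that $q^{1+\leg u}t^{\arm u}=\rho$.
\end{proof}

We can now prove \cite[Theorem~29]{Ale16}. Write $\gamma\sim\lambda$ if $\gamma$ is a rearrangement of $\lambda$.
The pairing of terms below is the classical way to symmetrize non-symmetric Macdonald polynomials, see \cite{Mac96,Mar99}.

\begin{theorem}[Expansion of $\macP_\lambda$]\label{thm:main}
For every partition $\lambda$ with at most $n$ non-zero parts and every $\sigma\in S_n$,
\[
\macP_\lambda(\xvec;q,t)=\prod_{u\in\lambda}\bigl(1-q^{1+\leg u}t^{\arm u}\bigr)
\sum_{\gamma\sim\lambda}
\frac{t^{\twinv(\gamma,\sigma)}\,\E^\sigma_\gamma(\xvec;q,t)}{\prod_{v\in\gamma}\bigl(1-q^{1+\leg v}t^{\arm v}\bigr)}.
\]
\end{theorem}

\begin{proof}
Let $S=\sum_{\gamma\sim\lambda}\E^{\id}_\gamma/h_\gamma$. We first show that each $\tpi_j$ fixes $S$.
It fixes the terms with $\gamma_j=\gamma_{j+1}$, by Proposition~\ref{prop:shape}.
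The other terms come in pairs $\alpha$, $s_j\alpha$ with $\alpha_j<\alpha_{j+1}$.
By \eqref{eq:shape} and Lemma~\ref{lem:hooks},
\[
t\,h_{s_j\alpha}\biggl(\frac{\E^{\id}_{s_j\alpha}}{h_{s_j\alpha}}+\frac{\E^{\id}_\alpha}{h_\alpha}\biggr)
=\Bigl(\tpi_j+\frac{(1-t)\rho}{1-\rho}+\frac{t-\rho}{1-\rho}\Bigr)\E^{\id}_\alpha
=(\tpi_j+t)\E^{\id}_\alpha.
\]
This is fixed by $\tpi_j$, because $\tpi_j(\tpi_j+t)=\tpi_j(\ttheta_j+1)=t+\tpi_j$. Hence $S$ is symmetric.

Sort the rows of $\gamma$ by increasing length, with lower rows first in case of ties.
The exponent of $t$ in $y_k(\gamma)$ is the number of rows that come before row $k$.
So for $\gamma\sim\lambda$, the $y_k(\gamma)$ are the $q^{\lambda_i}t^{n-i}$ in some order,
and Lemmas~\ref{lem:eigen} and~\ref{lem:D} show that $S$ satisfies \eqref{eq:defP}.
By \eqref{eq:norm}, every rearrangement $\gamma\neq\lambda$ has $\|\gamma\|<\|\lambda\|$,
so $\xvec^\lambda$ has coefficient $1/h_\lambda$ in $S$ by Lemma~\ref{lem:triangular}.
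Therefore $\macP_\lambda=h_\lambda S$.

Finally, choose a reduced word $\sigma=s_{i_1}\dotsm s_{i_\ell}$ and apply $\tpi_{i_1}\dotsm\tpi_{i_\ell}$ to this identity.
The symmetric polynomial $\macP_\lambda$ is unchanged, and by \eqref{eq:word},
each $\E^{\id}_\gamma$ becomes $t^{\twinv(\gamma,\sigma)}\E^\sigma_\gamma$.
\end{proof}

At $q=0$ every $h_\gamma$ equals $1$, and we recover the positive expansion
of Hall--Littlewood polynomials in \cite[Cor.~30]{Ale16}:
\[
\macP_\lambda(\xvec;0,t)=\sum_{\gamma\sim\lambda}t^{\twinv(\gamma,\sigma)}\,\E^\sigma_\gamma(\xvec;0,t).
\]

\begin{example}\label{ex:two}
Let $n=2$, $\lambda=(1,0)$ and $\sigma=21$. Then $h_{10}=1-q$, $h_{01}=1-qt$, and
\[
\E^{21}_{10}=x_2+\frac{1-t}{1-qt}\,x_1,\qquad \E^{21}_{01}=x_1.
\]
Since $\twinv(10,21)=0$ and $\twinv(01,21)=1$, Theorem~\ref{thm:main} gives
\[
\macP_{10}=x_2+\frac{(1-t)+t(1-q)}{1-qt}\,x_1=x_1+x_2.
\]
With the reversed inequality mentioned in Remark~\ref{rem:misprints},
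the factor $t$ in front of $1-q$ would be missing, and the sum would not be symmetric.
\end{example}

\end{document}
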